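# A short proof of Scholze's trace formula for PEL Shimura varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scholze expressed the traces of Weil group elements and Hecke operators on the cohomology of a compact PEL Shimura variety, at a prime of bad reduction, as a sum over Kottwitz triples. We give a shorter proof of the full theorem, including the count of isogeny classes, for which the original refers to Kottwitz's arguments. Local constancy of the test function follows from a divisibility argument. The count follows by twisting the polarization of one CM abelian variety.

## 1. Introduction

### 1.1 The theorem

Let $\mathcal E$ be an algebra with involution over a field of characteristic $0$. Write $GU(\mathcal E)$ for the group of $x$ with $c(x):=x^*x\in\mathbb G_m$. Say that $\mathcal E$ has *type AC* if it is geometrically a product of factors $M_n\times M_n^{\rm op}$ with the exchange involution and factors $M_{2n}$ with a symplectic involution. Then $GU(\mathcal E)$ is connected reductive with simply connected derived group.

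Fix primes $p\ne\ell$, with $p=2$ allowed, and the PEL data of [S, §5]:

- a simple $\mathbb Q$-algebra $B$ with centre $F$, a positive involution $*$, and a $*$-stable maximal $\mathbb Z_{(p)}$-order $\mathcal O_B$;
- a finitely generated $B$-module $V$ with a nondegenerate skew-hermitian form $\psi$ and a self-dual $\mathcal O_B$-lattice $\Lambda$;
- a $*$-homomorphism $\mathbf h:\mathbb C\to C_{\mathbb R}$, where $C=\operatorname{End}_BV$, such that $\psi(x,\mathbf h(i)y)$ is positive definite.

Assume that $C$ has type AC and that, above $p$, $B$ is split and $F/F^{*=1}$ is unramified. The field $F$ may ramify at $p$.

Put $G=GU(C)$, with the integral structure given by $\Lambda$. Let $\mu=\mu_{\mathbf h}$ be the cocharacter of weight $1$ where $\mathbf h(z)$ acts by $z$, and of weight $0$ where it acts by $\bar z$. Fix $\mathbb C\supset\bar{\mathbb Q}\subset\bar{\mathbb Q}_p$, inducing the place $\mathfrak p$ of the reflex field $E$.

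For small $K^p$, let $\mathcal M_{K^p}/\mathcal O_{E_{\mathfrak p}}$ be the usual moduli scheme. It classifies abelian schemes up to prime-to-$p$ isogeny, with an $\mathcal O_B$-action satisfying the determinant condition, a compatible prime-to-$p$ polarization up to $\mathbb Z_{(p)}^\times$, and a $K^p$-level structure. For an algebraic representation $\xi$ of $G$, let $H^*_\xi$ be the alternating sum of the $\ell$-adic cohomology groups of the tower $\mathrm{Sh}(G,\mathbf h^{-1})$ with coefficients in the associated local system $\mathcal F_\xi$.

Fix $h\in C_c^\infty(G(\mathbb Z_p))$ and $\tau\in W_{E_{\mathfrak p}}$ lifting the $j$-th power of geometric Frobenius, $j\ge1$. Put $q=p^r=|\mathcal O_E/\mathfrak p|^j$, $k=\bar{\mathbb F}_p$, $W=W(k)$ and $L=W[1/p]$, with Frobenius $\sigma$.

**The test function.** Let $\Delta$ be the set of $\delta\in G(\mathbb Q_q)$ with $v_p(c(\delta))=-1$ such that $(\Lambda\otimes\mathbb Z_q,p\delta\sigma)$ is the covariant Dieudonné module of a $p$-divisible group $\mathcal G_\delta/\mathbb F_q$ satisfying the determinant condition. This group has an $\mathcal O_B$-action and a principal polarization twisted by a rank one $\mathbb Z_p$-local system.

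Let $X_\delta$ be the rigid generic fibre of its universal deformation with these structures, subject to the determinant condition. (The further condition in [S, Def. 3.3] is automatic by [RZ, 3.23(c)].) Let $X_{\delta,K}$ be its cover of level $K\subset G(\mathbb Z_p)$, taken over $\mathbb C_p$.

Call $\delta$ *controlled* if, for all open normal pro-$p$ subgroups $K$ and all $\ell'\neq p$, the groups $H^*_c(X_{\delta,K},\mathbb F_{\ell'})$ are computed by every sufficiently large member of the standard quasi-compact exhaustion. This depends only on $\mathcal G_{\delta,k}$. By finiteness and Poincaré duality [H1], it implies that the modules $H^i(X_{\delta,K},\mathbb Z_\ell)=\varprojlim H^i(X_{\delta,K},\mathbb Z/\ell^n)$ are finitely generated. Fix such a $K$ under which $h$ is bi-invariant. Scholze's function is
$$\phi_{\tau,h}(\delta)=\operatorname{tr}\big(\tau\times h\mid H^*(X_{\delta,K},\mathbb Q_\ell)\big)$$
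for controlled $\delta\in\Delta$, and $0$ elsewhere.

**Kottwitz triples.** A triple $(\gamma_0;\gamma,\delta)$ consists of a semisimple $\mathbb R$-elliptic stable class in $G(\mathbb Q)$, a conjugacy class in $G(\mathbb A_f^p)$, and a $\sigma$-conjugacy class in $G(\mathbb Q_q)$. Every $\gamma_v$, and also $N\delta=\delta\sigma(\delta)\cdots\sigma^{r-1}(\delta)$, must be stably conjugate to $\gamma_0$. Finally one requires $\kappa_G(\delta)=-\mu$. (Scholze's cocharacter is $t\mapsto t\mu(t)^{-1}$, so this is his condition on $p\delta$.)

Let $I_0=G_{\gamma_0}$. The Kottwitz invariant $\alpha$ is recalled in §5.2. When $\alpha=1$, let $I$ be the inner form of $I_0$ that is $G_{\gamma_v}$ at $v\ne p,\infty$, is $G_{\delta\sigma}$ at $p$, and is compact modulo centre at $\infty$. Write $\ker^1$ for the set of locally trivial classes in $H^1(\mathbb Q,-)$, and put
$$c(\gamma_0;\gamma,\delta)=\operatorname{vol}(I(\mathbb Q)\backslash I(\mathbb A_f))\cdot|\ker(\ker^1I_0\to\ker^1G)|.$$
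Give $G(\mathbb Z_p)$ and $G(\mathbb Z_q)$ volume $1$.

**Theorem 1** (Scholze [S, Prop. 4.3, Thm. 5.7]). *The function $\phi_{\tau,h}$ lies in $C_c^\infty(G(\mathbb Q_q))$. If the flat closure of the generic fibre of $\mathcal M_{K^p}$ is proper, then for all $f^p\in C_c^\infty(G(\mathbb A_f^p))$,*
$$\operatorname{tr}(\tau\times hf^p\mid H^*_\xi)=\sum_{\substack{(\gamma_0;\gamma,\delta)\\ \alpha=1}}c(\gamma_0;\gamma,\delta)\,O_\gamma(f^p)\,TO_{\delta\sigma}(\phi_{\tau,h})\operatorname{tr}\xi(\gamma_0).$$
*One may replace $\phi_{\tau,h}$ by any $\phi'\in C_c^\infty(G(\mathbb Q_q))$ that vanishes off $\Delta$ and agrees with $\phi_{\tau,h}$ whenever $\mathcal G_{\delta,k}$ occurs at a point of some $\mathcal M_{K^p}(k)$.*

### 1.2 Earlier work and what is new

Kottwitz [K92] proved the case of good reduction, following Langlands's method. Scholze's proof has two substantial parts. The first is a rigid-analytic continuity argument for $\phi_{\tau,h}$. The second is Kottwitz's classification of isogeny classes, which is to be repeated for ramified data.

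Shen [Sh], Chi–Haines [CH] and Youcis [Y] extend Scholze's method to other Shimura varieties. The point counts of Lee [Le] and Kisin–Shin–Zhu [KSZ] cover more groups, but rest on Galois gerbs and on Kisin's work [Ki]. The simplest existing proof of Theorem 1 that I know is still [S] together with [K92]. The proof here simplifies both parts.

1. **No continuity theorem is needed (§3).** An automorphism of $\mathcal G_{\delta,k}$ close to $1$ has so many roots that it acts trivially on any finitely generated free $\mathbb Z_\ell$-module of the relevant rank. This replaces [S, Prop. 2.6, Lemmas 2.9–2.10, Prop. 3.15], and it does not use Berkovich's continuity theorem. The principle is an elementary relative of Serre's theorem that finite-index subgroups of finitely generated pro-$p$ groups are open.

2. **One CM abelian variety gives the whole count for a given triple (§5).** Kottwitz develops Honda–Tate theory for virtual abelian varieties. He then proves $\alpha=1$ by CM lifting, and proves existence separately [K92, §§10, 15, 17–18]. We put a CM Hodge structure on $V$ itself. It need not have the signature of $\mathbf h$, which makes it easy to write down. Its invariant vanishes by Hilbert reciprocity. One exact sequence then gives the vanishing of $\alpha$, existence, and the multiplicity together. We use neither the Honda–Tate classification nor a CM lifting theorem.

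The technique of twisting polarizations is Kottwitz's, and twisting special points is central in [LR] and [Ki]. The other ingredients are known and are credited where they appear. No lemma of [S], and no result counting points of Shimura varieties modulo $p$, is assumed.

## 2. Tools

### 2.1 Quoted results

For an abelian variety or $p$-divisible group $A$ over $k$, let $(D(A),\varphi)$ be the dual of its contravariant isocrystal. Its slopes lie in $[-1,0]$, and the covariant Dieudonné operator is $p\varphi$.

We use Dieudonné and Serre–Tate theory, the theorems of Weil and Tate on abelian varieties over finite fields, and the potential good reduction of CM abelian varieties. We also use Fontaine's tensor functor $D_{\rm cris}$, with the comparison $D_{\rm cris}(V_p\mathcal G)\otimes L=D(\mathcal G_k)$. The next three results are also inputs to [S].

**(A) Moduli in characteristic $0$** [K92, §§5–8]. The PEL moduli space of level $K\subset G(\mathbb A_f)$ is a union of $|\ker^1G|$ copies of $\mathrm{Sh}_K$, compatibly with Hecke operators and $\mathcal F_\xi$. If $Z_G$ is the centre of $G$, then $\ker^1Z_G\to\ker^1G$ is onto. These facts involve no hypothesis at $p$.

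**(B) Nearby cycles** [Be, Thm. 3.1], [H2, Thm. 2.9]. Let $\rho$ be a finite étale cover of the smooth generic fibre of a separated $\mathcal O_{E_{\mathfrak p}}$-scheme of finite type. The stalk of $R\Psi\rho_*\mathbb Z/\ell^n$ at a $k$-point is canonically the cohomology of the preimage of the tube of that point. This preimage satisfies the exhaustion condition in the definition of "controlled".

**(C) The Lefschetz formula** [V, Thm. 2.3.2]. Take a correspondence with finite étale projections on a proper scheme over a finite field, and compose it with any positive power of Frobenius. It has finitely many fixed points. The trace of a cohomological correspondence over it is the sum of the traces on the stalks at these points.

The remaining inputs are from Galois cohomology. Let $H$ be connected reductive with simply connected derived group, and let $\Gamma=\operatorname{Gal}(\bar{\mathbb Q}/\mathbb Q)$. Let $B(H)$ be the set of $\sigma$-conjugacy classes in $H(L)$. We write $\kappa$ for the Kottwitz maps from $H^1(\mathbb Q_v,H)$, and from $B(H)$ if $v=p$, to $\pi_1(H)_{\Gamma_v}$. We use the same letter for their images in $\pi_1(H)_\Gamma=X^*(Z(\hat H)^\Gamma)$.

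**(D) Hasse principles** [K86, Prop. 2.6], [K84, §4], [Bo, §5]. The sequence
$$H^1(\mathbb Q,H)\to\bigoplus_vH^1(\mathbb Q_v,H)\xrightarrow{\ \sum\kappa\ }\pi_1(H)_\Gamma$$
is exact. The finite set $\ker^1H=\ker^1H^{\rm ab}$ is dual to $\ker^1Z(\hat H)$. The map $H^1(\mathbb Q,H)\to H^1(\mathbb Q,H^{\rm ab})\times H^1(\mathbb R,H)$ is injective.

**(E) Tori** [PR, Props. 6.12, 6.17]. If a $\mathbb Q$-torus $S$ is anisotropic over $\mathbb R$, then locally trivial classes in $H^2(\mathbb Q,S)$ vanish, and $H^1(\mathbb Q,S)\to H^1(\mathbb R,S)$ is onto.

**(F) Local transfer** [K86, Lemma 10.2], [K85, Prop. 5.3], [K82, Thm. 4.1]. If $T\subset H$ is an elliptic maximal torus over $\mathbb R$, then $H^1(\mathbb R,T)\to H^1(\mathbb R,H)$ is onto. If $T$ is elliptic over $\mathbb Q_p$, every basic class in $B(H)$ comes from $B(T)$. If $H$ is quasi-split, every Galois-stable semisimple conjugacy class has a rational point.

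**(G) Twisting** [K86, Lemma 1.4], [K97, §§3.4–3.5, 4.18]. Let $x$ be a class in $H^1(\mathbb Q_v,H)$, or a basic class in $B(H)$, with automorphism group $H_x$. Twisting identifies $H^1(\mathbb Q_v,H_x)$ with $H^1(\mathbb Q_v,H)$ in the first case, and with the classes having the Newton point of $x$ in the second. In both cases it adds $\kappa(x)$ to $\kappa$.

### 2.2 Forms

Fix a nondegenerate skew-hermitian form $\psi$ on a module with commutant $\mathcal E$. Every other such form is $\psi_a=\psi(a\,\cdot,\cdot)$ for some $a=a^*\in\mathcal E^\times$. Over an algebraically closed field, $a$ has a square root that is a polynomial in $a$, so all these forms are isometric. Over a general field $\Bbbk$ of characteristic $0$, their similitude classes therefore form the set
$$H^1(\Bbbk,GU(\mathcal E))=\{a=a^*\in\mathcal E^\times\}\big/\big(a\sim t\,y^*ay,\ \ t\in\Bbbk^\times,\ y\in\mathcal E^\times\big).\tag{1}$$
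For type AC and $\Bbbk=L$ this set is a point, by Steinberg's theorem.

Let $\mathcal E$ have type AC. Decomposing into eigenspaces shows that the centralizer in $\mathcal E$ of a semisimple element of $GU(\mathcal E)$ has type AC. It also shows that every maximal torus is $GU(M)$, where its centralizer $M\subset\mathcal E$ is a maximal commutative étale subalgebra of type AC. Over $\mathbb Q$, if $*$ is positive on $M$, then $M$ is a product of CM fields.

**Lemma 2.** *Let $R$ be a product of matrix algebras over finite extensions of a nonarchimedean local field of characteristic $0$. Suppose that $R$ has an involution, that its centre is unramified over the fixed subalgebra, and that $\mathcal O\subset R$ is a $*$-stable maximal order. Let $\Lambda_1,\Lambda_2$ be $\mathcal O$-lattices with perfect skew-hermitian forms, spanning isomorphic $R$-modules with commutant of type AC. Then $\Lambda_1$ and $\Lambda_2$ are isometric, and the similitude group is quasi-split.*

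*Proof.* The order $\mathcal O$ is a product of matrix algebras over discrete valuation rings. So we may identify $\Lambda_1$ and $\Lambda_2$ as modules, and $\operatorname{End}_{\mathcal O}\Lambda_1$ is a product of matrix algebras over the same rings. We must write a symmetric unit $a$ of this ring as $y^*y$. This is trivial on two factors exchanged by $*$.

On a stable factor $M_n(\mathfrak o)$, the involution is adjoint to a form $\beta$ that is alternating, or hermitian for an unramified quadratic extension. Since $*$ preserves $M_n(\mathfrak o)$, the dual of $\mathfrak o^n$ is a multiple of $\mathfrak o^n$. We can therefore scale $\beta$ to be unimodular. Unimodular forms of these two kinds are classified by their rank (see [J, §7] for the hermitian case). Hence $\beta(a\,\cdot,\cdot)\cong\beta$. The antidiagonal model of $\beta$ shows that the group is quasi-split. ∎

### 2.3 Two lemmas on isocrystals

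The first lemma is the familiar consequence of Tate's theorem at basic points; compare [RZ, Ch. 6].

**Lemma 3.** *Let an étale $\mathbb Q$-algebra $Z$ act on an abelian variety $A/k$ up to isogeny. Suppose that $D(A)_w$ is isoclinic for each place $w\mid p$ of $Z$. Then $\mathcal E=\operatorname{End}^0_Z(A)$ satisfies*
$$\mathcal E\otimes\mathbb A_f^p=\operatorname{End}_Z(V^pA),\qquad \mathcal E\otimes\mathbb Q_p=\operatorname{End}_{Z,\varphi}D(A),\qquad \mathcal E\otimes L=\operatorname{End}_{Z\otimes L}D(A).$$

*Proof.* We may assume that $Z$ is a field. Let $\pi$ be the Frobenius of a model of $(A,Z)$ over a finite field. Let $\chi_1,\chi_2:Z[\pi]\to\bar{\mathbb Q}$ be homomorphisms that agree on $Z$.

The ratio $\chi_1(\pi)/\chi_2(\pi)$ has absolute value $1$ at all places not above $p$, by Weil. It also has absolute value $1$ above $p$, because there the valuation of $\chi_i(\pi)$ is determined by the slope at the induced place of $Z$. So it is a root of unity. As $Z[\pi]$ is étale, some power of $\pi$ lies in $Z$. Tate's theorem gives the first equality.

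The maps $\mathcal E\otimes L\to\operatorname{End}_{Z,\varphi}D(A)\otimes_{\mathbb Q_p}L\to\operatorname{End}_{Z\otimes L}D(A)$ are injective. The two ends have the same dimension, since $D(A)$ and $V_\ell A$ have the same character. This gives the other two equalities. ∎

The second lemma and its proof are due to Kottwitz [K92, §12] and Rapoport–Zink [RZ, Prop. 1.20].

**Lemma 4.** *Let $\mathcal G$ be a polarized $p$-divisible group over the integers of a finite extension $K/\mathbb Q_p$, with a compatible action of a semisimple algebra up to isogeny. Suppose that the commutant $\mathcal E$ of this algebra on $V_p\mathcal G$ has type AC. Put $H=GU(\mathcal E)$, and let $\mu'$ be the Hodge–Tate cocharacter, of weight $1$ on $\operatorname{Lie}\mathcal G$. Then $D(\mathcal G_k)$, with its structures, is $(V_p\mathcal G\otimes L,b\sigma)$ for a class $b\in B(H)$ with $\kappa(b)=-\mu'$.*

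*Proof.* The representation $\varrho:\operatorname{Gal}_K\to H(\mathbb Q_p)$ is crystalline. So $D_{\rm cris}$ gives a tensor functor from representations of $H$ to isocrystals, and this functor is the class $b$.

To compute $\kappa(b)$, we may replace $H$ by the torus $H^{\rm ab}$ and enlarge $K$ to split it. For crystalline representations with values in a torus, both $\kappa(b)$ and $\mu'$ are additive in $\varrho$ and functorial in the torus.

The formula holds for the Lubin–Tate character, with values in $\operatorname{Res}_{K/\mathbb Q_p}\mathbb G_m$: there $\kappa$ is the valuation of $\det\varphi$, which is $-1$. Some homomorphism $\operatorname{Res}_{K/\mathbb Q_p}\mathbb G_m\to H$ sends the Lubin–Tate cocharacter to $\mu'$. Dividing $\varrho$ by the resulting character, we may assume $\mu'=0$. Then $\varrho$ is unramified, so $b=1$. ∎

A point of $X_\delta$ gives a lift of $\mathcal G_\delta$. By the comparison theorem and Lemma 2, its Tate module is isometric to $\Lambda\otimes\mathbb Z_p$. By the determinant condition, its Hodge–Tate cocharacter is conjugate to $\mu$. Hence
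$$\phi_{\tau,h}(\delta)\ne0\ \Longrightarrow\ \kappa_G(\delta)=-\mu.\tag{2}$$

## 3. The test function is smooth

**Proposition 5.** $\phi_{\tau,h}\in C_c^\infty(G(\mathbb Q_q))$.

*Proof.* Both $\delta$ and $\delta^{-1}$ are bounded on $\Delta$, so it suffices to prove local constancy. Fix $\delta\in G(\mathbb Q_q)$ and let $\delta'$ tend to $\delta$.

*Step 1: $g\delta'=\delta\sigma(g)$ for some $g\in G(W)$ tending to $1$.* Consider the $\mathbb Q_p$-linear operator $P_{\delta'}(x)=x-\delta\sigma(x)\delta'^{-1}$ on the Banach space $C_L$. By Dieudonné–Manin, $1-\varphi$ is onto on every isocrystal, so $P_\delta$ is onto. By the open mapping theorem and successive approximation, all nearby $P_{\delta'}$ are onto, with a uniform bound on preimages. As $P_{\delta'}(1)\to0$, we obtain $g\in\ker P_{\delta'}$ with $g\to1$.

To make $g$ a similitude, choose $z\in W^\times$ tending to $1$ with $\sigma(z)/z=c(\delta')/c(\delta)$. Applying $x\mapsto x^*x$ to $g\delta'=\delta\sigma(g)$ shows that $s=g^*g/z$ commutes with $\delta'\sigma$. The binomial series $s^{-1/2}$ converges for $s$ near $1$, is symmetric, and commutes with $\delta'\sigma$. Replace $g$ by $gs^{-1/2}$, which has multiplier $z$.

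*Step 2: comparing the two traces.* By Step 1, $\delta'$ is a controlled element of $\Delta$ if and only if $\delta$ is. Assume that both are. Then $g$ identifies $\mathcal G_{\delta',k}$ with $\mathcal G_{\delta,k}$. It carries the descent datum $\sigma^r$ to $u\sigma^r$, where
$$u=g\,\sigma^r(g)^{-1}\in J:=\{x\in G(W):x\text{ commutes with }\delta\sigma\}=\operatorname{Aut}\mathcal G_{\delta,k}.$$
So the two actions of $\tau$ on $X_{\delta,K}$ differ by $u$, and $u\to1$.

*Step 3: elements of $J$ near $1$ act trivially.* The action on $\bigoplus_iH^i(X_{\delta,K},\mathbb Z_\ell)/\text{torsion}$ is a homomorphism of abstract groups $J\to GL_n(\mathbb Z_\ell)$. Put $m=|GL_n(\mathbb F_\ell)|$. Since $\ell$ is a $p$-adic unit, every $u\in J$ near $1$ has the roots
$$u^{1/(m\ell^i)}=\exp\big((m\ell^i)^{-1}\log u\big)\in J\qquad\text{for all }i\ge0.$$
An $m\ell^i$-th power in $GL_n(\mathbb Z_\ell)$ is congruent to $1$ modulo $\ell^{i+1}$. So $u$ acts trivially, and $\phi_{\tau,h}(\delta')=\phi_{\tau,h}(\delta)$. ∎

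## 4. The trace as a sum over isogeny classes

Consider pairs $(\gamma,\delta)\in G(\mathbb A_f^p)\times G(\mathbb Q_q)$ up to conjugacy and $\sigma$-conjugacy. Call a pair *admissible* if $\kappa_G(\delta)=-\mu$ and the slopes of $(V_L,\delta\sigma)$ lie in $[-1,0]$.

A *realization* of $(\gamma,\delta)$ is an isogeny class $\mathbf A=(A,\mathbb Q^\times\lambda,\epsilon)$ of the following kind. Here $A/k$ is an abelian variety with $B$-action, $\lambda$ is a compatible polarization, and $\epsilon$ is a $B$-linear self-quasi-isogeny preserving $\mathbb Q^\times\lambda$. We require that there exist $B$-linear similitudes
$$\eta^p:(V\otimes\mathbb A_f^p,\gamma)\cong(V^pA,\epsilon),\qquad \eta_p:(V_L,\delta\sigma,N\delta)\cong(D(A),\varphi,\epsilon).$$
One should think of $\epsilon$ as the inverse of Frobenius. Every $\eta_p$ carries $\sigma^r$ to $\theta:=\epsilon^{-1}\varphi^r$. So $\mathbf A$ determines the class of $(\gamma,\delta)$.

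The algebra $Z=F[\epsilon]$ is commutative and stable under the positive Rosati involution, so it is étale. On $V\otimes\mathbb Q_q$ we have $(\delta\sigma)^r=N\delta$. Hence, for each place $w\mid p$ of $Z$, normalized by $w(p)=1$,
$$\text{the $w$-part of }(V_L,\delta\sigma)\text{ is isoclinic of slope }w(N\delta)/r.\tag{3}$$
So Lemma 3 applies, and the $\mathbb Q$-group $I_{\mathbf A}=\operatorname{Aut}\mathbf A$ satisfies
$$I_{\mathbf A}(\mathbb A_f)=G_\gamma(\mathbb A_f^p)\times G_{\delta\sigma}(\mathbb Q_p).\tag{4}$$

The next proposition is the standard Langlands–Kottwitz unfolding.

**Proposition 6.** *Under the properness hypothesis,*
$$|\ker^1G|\operatorname{tr}(\tau\times hf^p\mid H_\xi^*)=\sum_{(\gamma,\delta)}\sum_{\mathbf A}\operatorname{vol}(I_{\mathbf A}(\mathbb Q)\backslash I_{\mathbf A}(\mathbb A_f))\,O_\gamma(f^p)\,TO_{\delta\sigma}(\phi_{\tau,h})\operatorname{tr}\xi(\gamma_\ell),$$
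*where $(\gamma,\delta)$ runs over admissible pairs and $\mathbf A$ over their realizations.*

*Proof.* We may take $f^p$ to be the characteristic function of a double coset of $K^p$, where $\operatorname{vol}K^p=1$ and $K^p$ is so small that points have no automorphisms. Let $\rho$ be the cover of level $KK^p$ of the generic fibre of $\mathcal M_{K^p}$. By Lemma 2, it is a $G(\mathbb Z_p)/K$-torsor. Put $\Psi=R\Psi\rho_*\mathbb Q_\ell$.

The local system $\mathcal F_\xi$ extends over $\mathcal M_{K^p}$. So by (A) and proper base change, the left side is the trace on the cohomology of $\mathcal F_\xi\otimes\Psi$ on the special fibre of the flat closure. We apply (C).

*Fixed points.* By Dieudonné theory, a point of $\mathcal M_{K^p}(k)$ is an isogeny class $x=(A,\mathbb Q^\times\lambda,\mathcal L,\eta K^p)$. Here $\mathcal L\subset D(A)$ is an $\mathcal O_B$-stable Dieudonné lattice, self-dual up to a scalar, that satisfies the determinant condition. The Frobenius isogeny $A\to A^{(q)}$ identifies the Frobenius image $\Phi x$ with $(A,\mathbb Q^\times\lambda,\varphi^r\mathcal L,\eta K^p)$.

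Use $\eta$ to trivialize $\mathcal F_\xi$. Our correspondence is then the sum, over the cosets $gK^p$ in the support of $f^p$, of the maps $\xi(g_\ell)\otimes\tau h$ from the stalk at $(A,\mathbb Q^\times\lambda,\varphi^r\mathcal L,\eta gK^p)$ to the stalk at $x$. A fixed point is therefore a point $x$ together with an automorphism $\epsilon$ of $(A,\mathbb Q^\times\lambda)$ such that
$$\epsilon\mathcal L=\varphi^r\mathcal L,\qquad f^p(\gamma)=1,\quad\text{where }\gamma=\eta^{-1}\epsilon\eta.$$
The corresponding coset is $\gamma K^p$.

At a fixed point, $\theta=\epsilon^{-1}\varphi^r$ is a $\sigma^r$-linear bijection of $\mathcal L$, so $\mathcal L=\mathcal L^\theta\otimes_{\mathbb Z_q}W$. After scaling, the form on $\mathcal L$ is perfect and $\theta$-equivariant. The $B$-modules $D(A)$, $V_\ell A$ and $V$ have the same character, so Lemma 2 gives $\mathcal L^\theta\cong\Lambda\otimes\mathbb Z_q$. Under this isomorphism $\varphi=\delta\sigma$ with $\delta\in\Delta$, and $\epsilon=N\delta$. Thus $(A,\mathbb Q^\times\lambda,\epsilon)$ realizes $(\gamma,\delta)$.

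*Local terms.* By Serre–Tate and (B), $\delta$ is controlled and $\Psi_x$ is the cohomology of $X_{\delta,K}$. Prime-to-$p$ Hecke operators do not change the $p$-divisible group. The map $\tau:\Psi_{\Phi x}\to\Psi_x$ is transport of structure along the automorphism $\tau$ of $\mathbb C_p$.

The fixed point identifies the two stalks through the descent datum $\theta$, which defines $\mathcal G_\delta$. So the resulting endomorphism of $\Psi_x$ is the Galois action of $\tau$ on $H^*(X_{\delta,K})$. The local term is therefore $\phi_{\tau,h}(\delta)\operatorname{tr}\xi(\gamma_\ell)$.

We may include points outside the flat closure, because for them $X_\delta$ is empty. By (2), only admissible pairs contribute.

*Unfolding.* Fix a realization $\mathbf A$ of $(\gamma,\delta)$, and fix $\eta^p$ and $\eta_p$. The level structures are the $\eta^pyK^p$ with $y\in G(\mathbb A_f^p)/K^p$. By Lemma 2, the $\mathcal O_B$-lattices fixed by $\theta$ and self-dual up to a scalar are the $\eta_pz\Lambda_W$ with $z\in G(\mathbb Q_q)/G(\mathbb Z_q)$. Such a lattice gives a point of $\mathcal M_{K^p}$ exactly when $z^{-1}\delta\sigma(z)\in\Delta$. Since $\phi_{\tau,h}$ vanishes off $\Delta$, the contribution of $\mathbf A$ is
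$$\operatorname{tr}\xi(\gamma_\ell)\sum_{(y,z)\bmod I_{\mathbf A}(\mathbb Q)}f^p(y^{-1}\gamma y)\,\phi_{\tau,h}(z^{-1}\delta\sigma(z)).$$
The group $I_{\mathbf A}(\mathbb Q)$ acts freely on the support, because points have no automorphisms. So this finite sum is an integral over $I_{\mathbf A}(\mathbb Q)\backslash(G(\mathbb A_f^p)\times G(\mathbb Q_q))$. Integrating in stages by (4) gives the result. ∎

## 5. Counting realizations

Throughout this section $(\gamma,\delta)$ is admissible.

### 5.1 The rational element

**Proposition 7.** *If $(\gamma,\delta)$ has a realization $\mathbf A$, it extends to a unique Kottwitz triple.*

*Proof.* Uniqueness is clear. For existence we transfer a maximal torus of $I_{\mathbf A}$ to $G$, by an argument of Langlands (compare [K92, §14]).

By Lemma 3 and §2.2, such a torus is $T=GU(M)$, where $M\ni\epsilon$ is a product of CM fields. For $v\ne p,\infty$, the algebra $M\otimes\mathbb Q_v$ is a maximal commutative étale subalgebra of $C\otimes\mathbb Q_v$. Thus $\dim_FM=\deg C$, and each factor of $M$ splits $C$ at these places. It also splits $C$ above $p$, where $C$ is split, and at infinity, where $M$ is complex. By the Hasse principle for Brauer groups, each factor splits $C$. Hence $M$ embeds in $C$ as an $F$-algebra.

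Now $V$ is a $B\otimes_FM$-module. For $v\ne p,\infty$ we have $V\otimes\mathbb Q_v\cong V_vA$, since both contain each simple module exactly once. The Weil pairing gives a nondegenerate skew-hermitian form on this module. By Zariski density there is such a form $\psi'$ over $\mathbb Q$.

Let $G'\supset T$ be the group of $B$-linear similitudes of $\psi'$, and let $x\in H^1(\mathbb Q,G')$ be the class of $\psi$. It comes from $T$ at every place:

- At $v\ne p,\infty$, use the Weil pairing and $\eta^p$.
- At $\infty$, the torus $T$ is elliptic, so (F) applies.
- At $p$, the group $G$ is quasi-split by Lemma 2. Take a regular $t\in T(\mathbb Q_p)$. By (F), some similitude $f:(V,\psi')\to(V,\psi)$ over $\bar{\mathbb Q}_p$ makes $ftf^{-1}$ rational. The cocycle of $f$ then centralizes $t$, so it lies in $T$.

Apply (E) to $S=T\cap G'^{\rm der}$, noting that $T/S=G'^{\rm ab}$. The obstruction to lifting the image of $x$ from $H^1(\mathbb Q,G'^{\rm ab})$ to $H^1(\mathbb Q,T)$ is locally trivial, so it vanishes. We can correct a lift by $H^1(\mathbb Q,S)$ so that it maps to $x$ over $\mathbb R$. By (D), it then maps to $x$.

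So $\psi$ is similar to $\psi'_a$ for some $a\in M^\times$. This gives an embedding $M\to C$ that respects the involutions. The image $\gamma_0$ of $\epsilon$ is semisimple and $\mathbb R$-elliptic. The $B\otimes_FM$-modules $V$, $V_vA$ and $D(A)$ have the same character, so by §2.2 they are geometrically isometric. Hence $\gamma_0$ is stably conjugate to every $\gamma_v$ and to $N\delta$. ∎

### 5.2 The Kottwitz invariant

Let $(\gamma_0;\gamma,\delta)$ be a triple. Put $Z=F[\gamma_0]$ and $R=B\otimes_FZ$, so that $I_0=GU(\operatorname{End}_RV)$.

For $v\ne p,\infty$, let $\gamma_0\in R$ act on $V\otimes\mathbb Q_v$ through $\gamma_v$. By (1), this skew-hermitian $R$-module defines a class $x_v\in H^1(\mathbb Q_v,I_0)$. Almost all $x_v$ are trivial, by Lemma 2 for $R\otimes\mathbb Q_v$.

Likewise, letting $\gamma_0$ act on $(V_L,\delta\sigma)$ through $N\delta$ defines $x_p\in B(I_0)$. Statement (3) holds here for the same reason as before. So the Newton point of $x_p$ is central, that is, $x_p$ is basic.

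Finally, choose a $G(\mathbb R)$-conjugate $\mathbf h'$ of $\mathbf h$ that factors through an elliptic maximal torus containing $\gamma_0$. Put
$$\beta=\mu_{\mathbf h'}+\sum_{v<\infty}\kappa(x_v)\in\pi_1(I_0)_\Gamma.$$

By its definition [K90, §2], $\alpha$ is a character of the group $\mathfrak K$ of elements of $(Z(\hat I_0)/Z(\hat G))^\Gamma$ whose image in $H^1(\mathbb Q,Z(\hat G))$ is locally trivial. It is independent of $\mathbf h'$, and its pullback to $Z(\hat I_0)^\Gamma$ is $\beta$.

Since $Z_G\subset I_0$, (A) shows that
$$\ker^1I_0\to\ker^1G\quad\text{is onto.}\tag{5}$$
Dually, $\ker^1Z(\hat G)\to\ker^1Z(\hat I_0)$ is injective. The long exact sequence then shows that $Z(\hat I_0)^\Gamma\to\mathfrak K$ is onto. Therefore $\alpha=1$ if and only if $\beta=0$.

### 5.3 One CM abelian variety

Let $A/k$ be a polarized abelian variety with a compatible $R$-action having the same character as $V$. Its Tate modules and its isocrystal define classes $x_v(A)$, for $v<\infty$, in the same sets as the $x_v$.

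**Proposition 8.** *There is such an $A_0$ for which $x_p(A_0)$ has the Newton point of $x_p$, and*
$$\mu_{\mathbf h'}+\sum_{v<\infty}\kappa(x_v(A_0))=0\quad\text{in }\pi_1(I_0)_\Gamma.\tag{6}$$

*Proof.* *The torus.* Elliptic maximal tori exist over $\mathbb Q_p$ [PR, Thm. 6.21]. By weak approximation in $\operatorname{Lie}I_0$, choose a maximal $\mathbb Q$-torus $T=GU(M)\subset I_0$ that is elliptic in $I_0$ at $p$ and elliptic in $G$ at $\infty$. Take $\mathbf h'$ with values in $M_{\mathbb R}$. On $M$, the involution is adjoint for the definite form $\psi(x,\mathbf h'(i)y)$. So $M$ is a product of CM fields. Put $M_0=M^{*=1}$.

A CM type $\Sigma\subset\operatorname{Hom}(M,\mathbb C)$ gives the diagonal map $\mathbf h_\Sigma:\mathbb C\to\mathbb C^\Sigma=M_{\mathbb R}$. Its cocharacter $\mu_\Sigma\in X_*(T)$ is the indicator function of $\Sigma$. We have $\mathbf h'=\mathbf h_{\Sigma'}$ for some $\Sigma'$.

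*The CM type.* By (F), $x_p$ is represented by some $b\in T(L)$. For each place $w\mid p$ of $M$, the isocrystal $(M_w\otimes L,b\sigma)$ is a summand of $(V_L,b\sigma)$. By (3) and admissibility, it is isoclinic of slope $s_w=w(\gamma_0)/r\in[-1,0]$. Hence $d_w=-s_w[M_w:\mathbb Q_p]$ is an integer between $0$ and $[M_w:\mathbb Q_p]$. Since $\gamma_0^*\gamma_0=c(N\delta)$ has valuation $-r$, we have $d_w+d_{\bar w}=[M_w:\mathbb Q_p]$.

So some CM type $\Sigma$ contains exactly $d_w$ of the embeddings that induce each $w$. Indeed, for $w\ne\bar w$ take any $d_w$ of them and the conjugates of the rest. For $w=\bar w$ take one embedding from each conjugate pair.

*The abelian variety.* By weak approximation, choose $a\in M_0^\times$ that is a square in $M_0\otimes\mathbb Q_p$ and is negative exactly at the real places where $\Sigma$ and $\Sigma'$ differ. Then $\psi_a(x,\mathbf h_\Sigma(i)y)$ is definite. So $(V,\mathbf h_\Sigma,\pm\psi_a)$ is the homology of a polarized complex abelian variety with an action of $B\otimes_FM$.

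This abelian variety has complex multiplication, because $\mathbf h_\Sigma$ factors through $T$. It is therefore defined over $\bar{\mathbb Q}$ and has good reduction. Let $A_0$ be the reduction.

*Its invariants.* For $v\ne p,\infty$, the class $x_v(A_0)$ is the class $[a]_v$ of $\psi_a$. Over $\mathbb Q_p$, the element $\sqrt a$ identifies $\psi_a$ with $\psi$. So by Lemma 4, $x_p(A_0)$ comes from a class in $B(T)$ with $\kappa=-\mu_\Sigma$. Its Newton point is the Galois average of $-\mu_\Sigma$, whose value at $w$ is $-d_w/[M_w:\mathbb Q_p]=s_w$. This proves the first assertion.

Let $U=\{x\in T:x^*x=1\}$. The left side of (6) is the image of
$$(\mu_{\Sigma'}-\mu_\Sigma)+\sum_{v\ne p,\infty}\kappa([a]_v)\ \in\ X_*(U)_\Gamma=\bigoplus_{\text{factors of }M}\mathbb Z/2.$$
On each factor, the first term counts the real places where $a<0$. The second counts the finite places where $a$ is not a norm from $M$; there are none above $p$. The total is even by Hilbert reciprocity. ∎

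### 5.4 Twisting its polarization

**Proposition 9.** *Let $(\gamma_0;\gamma,\delta)$ be a triple with $(\gamma,\delta)$ admissible. The number of realizations is $|\ker^1I_0|$ if $\alpha=1$, and $0$ otherwise. Every realization has automorphism group $I$.*

*Proof.* Take $(A_0,\lambda_0)$ from Proposition 8. Put $\mathcal E=\operatorname{End}^0_R(A_0)$ and $I_1=GU(\mathcal E)$.

By Lemma 3, $\mathcal E$ and $\operatorname{End}_RV$ are geometrically isomorphic as $Z$-algebras with involution. By Skolem–Noether, two such isomorphisms differ by an inner automorphism of $I_0$. Thus $I_1$ is an inner form of $I_0$, and the identification $\pi_1(I_1)=\pi_1(I_0)$ agrees with the local ones. Lemma 3 also shows that $I_{1,\mathbb Q_v}$ is the automorphism group of $x_v(A_0)$ for every finite $v$.

A realization $\mathbf A$ has an $R$-action through $\gamma_0\mapsto\epsilon$. By (3), $A$ and $A_0$ have the same slope at each place of $Z$ above $p$. Lemma 3 for $A\times A_0$ gives
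$$\operatorname{Hom}^0_R(A_0,A)\otimes\mathbb Q_\ell=\operatorname{Hom}_R(V_\ell A_0,V_\ell A).$$
The right side contains an isomorphism. By Zariski density, $A$ is $R$-isogenous to $A_0$.

So every realization has the form $(A_0,\mathbb Q^\times\lambda_0e,\gamma_0)$ with $e=e^*\in\mathcal E^\times$. By (1), such objects are classified up to isogeny by $[e]\in H^1(\mathbb Q,I_1)$. Being a realization is a condition on $[e]$ at each place:

- One of $\pm\lambda_0e$ is a polarization exactly when one of $\pm e$ is positive [M, §21]. This says that $[e]_\infty$ is the trivial class $y_\infty$.
- For finite $v$, the local class must be $x_v$. By (G), this says that $[e]_v=y_v$ for a unique $y_v\in H^1(\mathbb Q_v,I_1)$, and $\kappa(y_v)=\kappa(x_v)-\kappa(x_v(A_0))$.

These conditions suffice. Indeed, by Lemma 2 the local similitudes can be chosen integral at almost all $v$, so they assemble to an adelic $\eta^p$.

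The realizations are therefore the fibre of $H^1(\mathbb Q,I_1)\to\bigoplus_vH^1(\mathbb Q_v,I_1)$ over $(y_v)$. By (6),
$$\sum_v\kappa(y_v)=\beta.$$
By (D), the fibre is nonempty exactly when $\beta=0$, that is, when $\alpha=1$.

If the fibre contains $\mathbf A$, twisting identifies it with $\ker^1I_{\mathbf A}$. As above, $I_{\mathbf A}$ is an inner form of $I_0$, so by (D) this set has $|\ker^1I_0|$ elements. Finally, $I_{\mathbf A}$ has the local forms prescribed for $I$. At finite places this is Lemma 3, and at infinity it is positivity of the Rosati involution. ∎

## 6. Proof of Theorem 1

The first assertion is Proposition 5.

Insert Propositions 7 and 9 into Proposition 6. This gives a sum over the triples with $\alpha=1$ and $(\gamma,\delta)$ admissible, each counted $|\ker^1I_0|$ times, with $\operatorname{tr}\xi(\gamma_\ell)=\operatorname{tr}\xi(\gamma_0)$. We may drop the admissibility condition: if it fails for a triple, then the $\sigma$-conjugacy class of $\delta$ misses $\Delta$, and the twisted orbital integral vanishes. By (5),
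$$|\ker^1I_0|=|\ker^1G|\cdot|\ker(\ker^1I_0\to\ker^1G)|.$$
Dividing by $|\ker^1G|$ gives the formula.

For the last assertion, take a triple with $\alpha=1$ and let $\delta'\in\Delta$ be $\sigma$-conjugate to $\delta$. Then $(\gamma,\delta)$ is admissible, so it has a realization by Proposition 9. As in §4, the lattice corresponding to $\delta'$ gives a point of $\mathcal M_{K^p}(k)$ with $p$-divisible group $\mathcal G_{\delta',k}$. Hence $\phi'$ and $\phi_{\tau,h}$ agree on the whole $\sigma$-conjugacy class of $\delta$. ∎
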